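\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\no}{\mathcal{N}}
\newcommand{\teich}{\mathcal{T}}
\newcommand{\mcg}{\mathrm{MCG}}
\newcommand{\vep}{\varepsilon}
\newcommand{\systole}{\mathcal{T}^{-}_{\vep}}
\newcommand{\thick}{\mathcal{T}_{\vep}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dC}{d_{\mathcal{C}}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[A short proof of statistical convex-cocompactness]{A short proof of statistical convex-cocompactness for non-orientable mapping class groups}
\author{Claude}
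\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Khan showed that the mapping class group of a closed non-orientable surface acts statistically convex-cocompactly on the part of Teichm\"uller space where no one-sided curve is short.
  We give a short proof of this theorem that uses no random walks, product regions, complexity length, or induction on subsurfaces.
  The main step is to show, by counting Dehn twists, that the number of lattice points in a Teichm\"uller ball, weighted by their distance in the curve graph, is submultiplicative.
  In genus at least $4$, the same proof applies to the action on all of Teichm\"uller space, which answers a question of Khan.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Let $\no_g$ be the closed non-orientable surface of genus $g \geq 3$.
Its mapping class group $\mcg(\no_g)$ acts on the Teichm\"uller space $\teich = \teich(\no_g)$ much as a Fuchsian group with both cusps and funnels acts on the hyperbolic plane (see Gendulphe \cite{gendulphe}).
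Two invariant subsets appear in this analogy.
\begin{enumerate}[(i)]
\item The set $\systole$, where every one-sided curve has length at least $\vep$, corresponds to the convex core. It carries the path metric $d_\vep$ induced by the Teichm\"uller metric $d$.
\item The thick part $\thick$, where every curve has length at least $\vep$, corresponds to the convex core with its cusps cut off. The action on it is cocompact.
\end{enumerate}

Yang \cite{yang} calls an action \emph{statistically convex-cocompact} when the orbit points that can be reached by a geodesic avoiding a suitable cocompact set are exponentially rare (Definition \ref{defn:scc}).
The purpose of this paper is to give a short proof of the following theorem.

\begin{theorem}[Khan \cite{khan}]
  \label{thm:main}
  Let $g \geq 3$.
  For all sufficiently small $\vep > 0$, the thick part $\thick$ is a statistically convex subset of $(\systole, d_\vep)$.
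  In particular, $\mcg(\no_g)$ acts statistically convex-cocompactly on $(\systole, d_\vep)$.
\end{theorem}

Khan asks in \cite[Section 1]{khan} whether the conclusion also holds for $(\teich, d)$, where the random walk he uses is not recurrent enough.
For $g \geq 4$, our argument does not care whether a short curve is one-sided or two-sided, so it answers this question as well.

\begin{theorem}
  \label{thm:full}
  Let $g \geq 4$.
  For all sufficiently small $\vep > 0$, the thick part $\thick$ is a statistically convex subset of $(\teich, d)$.
  In particular, $\mcg(\no_g)$ acts statistically convex-cocompactly on $(\teich, d)$.
\end{theorem}

\subsection*{Relation to earlier work}

For orientable surfaces, statistical convex-cocompactness follows from the estimates of Eskin, Mirzakhani and Rafi \cite{em, emr}, as Arzhantseva, Cashen and Tao \cite{act} observed.
The only earlier proof of Theorem \ref{thm:main} that we know of is the one in \cite{khan}.
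It compares $d_\vep$ with $d$ using Minsky's product region theorem, and bounds the number of thin geodesics by a random walk on a net, as in \cite{em}.
It must then show that net points and lattice points have the same entropy, which takes an induction on subsurfaces and the complexity length of Dowdall and Masur \cite{dm}.
We need none of these steps and use no result from \cite{khan}.
On the other hand, we do not recover its intermediate theorems, and our entropy gap is not explicit.

Several of our ingredients are borrowed.
The idea that a divergent Poincar\'e series forces a gap between exponents is due to Dal'bo, Otal and Peign\'e \cite{dop}, and Khan applies it to subsurface groups.
Obtaining the divergence from submultiplicativity is familiar from work on growth tightness, such as \cite{act, yang}.
Lemma \ref{lem:extension} is a version of the extension lemma of Arzhantseva and Lysenok \cite{al} and Yang \cite{yang}.
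Lattice points are counted by short pants decompositions and twists about them in \cite[Section 5]{abem}.
For word metrics, Ding and Yang \cite{dy} recently proved that mapping classes making slow progress in the curve graph are exponentially rare.
A word geodesic can be cut at a group element anywhere, while a Teichm\"uller geodesic may stay far from the orbit.
Theorem \ref{thm:submult}, which deals with this, is the new ingredient.

\subsection*{Idea behind the proof}

Suppose $g \geq 4$; genus $3$ is an easier separate case.
Give a mapping class $\gamma$ the weight $e^{-\phi(\gamma)}$, where $\phi(\gamma)$ is its displacement in the curve graph.
Let $Z(R)$ be the total weight of the lattice points in a Teichm\"uller ball of radius $R$, and let $\omega$ be the growth rate of $Z$.

\subsubsection*{The function $Z$ is submultiplicative}
Cut a geodesic into pieces of lengths $R$ and $R'$, and take a short pants decomposition at the cut.
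This writes $\gamma$ as a product of two mapping classes with a multitwist between them.
If a pants curve allows $u$ twists within the first radius and $v$ twists within the second, then it allows $O(uv)$ twists within the radius $R + R'$.

\subsubsection*{The lattice point entropy exceeds $\omega$}
By submultiplicativity, the weighted Poincar\'e series diverges at $\omega$.
Hence some sphere of the curve graph contributes a very large amount to the unweighted series.
Concatenating finitely many elements of that sphere produces growth faster than $\omega$, along paths that lie in $\thick$ for all small $\vep$.

\subsubsection*{Thin geodesics have entropy at most about $\omega$}
A thin path moves slowly in the curve graph, so the weight hardly affects the count of such paths.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Non-Orientable Surfaces}
\label{sec:non-orientable}

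We write $G = \mcg(\no_g)$.
A \emph{curve} is the isotopy class of a simple closed geodesic.
Let $S$ be the orientation double cover of $\no_g$, with deck transformation $\iota$.
Lifting embeds $G$ in $\mcg(S)$ as a subgroup commuting with $\iota$, and embeds $\teich$ in $\teich(S)$ equivariantly, isometrically, and with convex image.
We normalize $d$ to be half the logarithm of the dilatation.

A one-sided curve has one lift, of twice its length.
A two-sided curve $\alpha$ has two disjoint lifts $\tilde\alpha$ and $\iota\tilde\alpha$, and the Dehn twist $T_\alpha$ lifts to a product of twists about them in opposite directions.
We measure hyperbolic lengths $\ell_x$ and intersection numbers $i$ on $S$, and extend both additively to finite sets of curves.
For a pants decomposition $P$ of $\no_g$, we write $\ell_x(P)$ for the total length of its lifts.

There are finitely many $G$-orbits of pants decompositions of $\no_g$.
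We fix a representative of each, and call these the \emph{models}.
For a model $P$, let $P^+$ be its set of two-sided curves, and let
\begin{align*}
  \Lambda_P \coloneqq \Big\{ T^n = \prod_{\alpha \in P^+} T_\alpha^{n_\alpha} \;\Big|\; n \in \ZZ^{P^+} \Big\} \cong \ZZ^{P^+}.
\end{align*}
We also fix a point $p \in \teich$, a finite $\iota$-invariant filling set $\mu$ of curves on $S$ that contains the lifts of all the models, and a curve $o \in \mu$.
Let $(\cC, \dC)$ be the curve graph of $S$.
For $\gamma \in G$, we set
\begin{align*}
  |\gamma| \coloneqq d(p, \gamma p), \qquad
  |\gamma|_\vep \coloneqq d_\vep(p, \gamma p), \qquad
  \phi(\gamma) \coloneqq \dC(o, \gamma o).
\end{align*}
These functions are subadditive and invariant under inversion, and $|\gamma| \leq |\gamma|_\vep$.
Only finitely many $\gamma$ satisfy $|\gamma| \leq R$.

Throughout, $\vep$ is small enough that $\vep < \frac12$, that $p \in \thick$, and that $\systole$ is a connected manifold with corners (it is a retract of $\teich$, by \cite[Section 19]{gendulphe}).
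The action of $G$ on $\thick$ is cocompact by Mumford's compactness criterion.

\subsection{Statistical Convexity}

\begin{definition}[Statistically convex-cocompact action]
  \label{defn:scc}
  Let $G$ act properly by isometries on a geodesic space $X$ with basepoint $p$, and let $Y \subset X$ be invariant.
  An element $\gamma$ is \emph{$s$-concave} if there is a geodesic segment in $X$, disjoint from $Y$, whose endpoints are within distance $s$ of $p$ and $\gamma p$ respectively.
  Let $N(R)$ be the number of elements moving $p$ by at most $R$, and let $M_s(R)$ be the number of those that are $s$-concave.
  The set $Y$ is \emph{statistically convex} if for every $s > 0$,
  \begin{align}
    \label{eq:scc}
    \limsup_{R \to \infty} \frac{\log M_s(R)}{R} < \liminf_{R \to \infty} \frac{\log N(R)}{R}.
  \end{align}
  The action is \emph{statistically convex-cocompact} if it is cocompact on some statistically convex set.
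\end{definition}

The definitions in \cite{khan, yang} ask for the gap for just one value of $s$, so ours implies theirs.
It does not depend on the basepoint, since moving $p$ changes $s$ and $R$ by bounded amounts.
We write $h_\vep$ for the right hand side of \eqref{eq:scc} when $X = (\systole, d_\vep)$.

\subsection{Standard Results on the Double Cover}
\label{sec:standard}

We will use the following facts.
\begin{enumerate}[({F}1)]
\item \emph{Bers' theorem} (for symmetric surfaces, see \cite{bs}).
  There is a constant $B$ such that every $x \in \teich$ has a pants decomposition of $\no_g$ all of whose lifted curves have length at most $B$.
\item \emph{Wolpert's inequality and the collar lemma} \cite{fm}.
  Every curve $\beta$ on $S$ satisfies $\ell_y(\beta) \leq e^{2d(x,y)} \ell_x(\beta)$.
  Two curves of length at most $1$ at the same point are disjoint or equal.
\item \emph{The twist inequality} \cite[Lemma 4.2]{ivanov}.
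  Let $\tau = \prod_j T_{\alpha_j}^{n_j}$, where the $\alpha_j$ are distinct disjoint curves on $S$ and the $n_j$ are integers of any sign.
  For all curves $\beta$ and $\beta'$,
  \begin{align*}
    \Big| i(\beta, \tau\beta') - \sum_j |n_j|\, i(\beta, \alpha_j)\, i(\beta', \alpha_j) \Big|
    \leq i(\beta, \beta') + 2 \sum_j i(\beta, \alpha_j)\, i(\beta', \alpha_j).
  \end{align*}
\item \emph{Hyperbolicity and acylindricity} \cite{mm, bowditch}.
  The graph $\cC$ is Gromov hyperbolic, and pseudo-Anosov elements act on it loxodromically.
  For every $r$, there are $r'$ and $K_0$ such that for any two vertices at distance at least $r'$, at most $K_0$ mapping classes move both of them by at most $r$.
\item \emph{No backtracking} (\cite{mm}; see \cite[Theorem 4.3]{rs} for this form).
  Let $x_1, x_2, x_3$ lie in this order on a Teichm\"uller geodesic, and suppose $\ell_{x_j}(\beta_j) \leq L$ for each $j$.
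  Then $\dC(\beta_1, \beta_2) + \dC(\beta_2, \beta_3) \leq \dC(\beta_1, \beta_3) + C$, where $C$ depends only on $S$ and $L$.
\end{enumerate}

We also need two standard length estimates, which we prove in Appendix \ref{sec:appendix}.

\begin{lemma}[Distance and length]
  \label{lem:lengths}
  For $\gamma \in G$, we have $e^{|\gamma|} \asymp i(\mu, \gamma\mu) \asymp \ell_p(\gamma\mu)$.
  For $x \in \teich$ and a curve $\beta$ with $\ell_x(\beta) \leq B$, we have $\ell_p(\beta) \lesssim e^{d(p,x)}$.
\end{lemma}

\begin{lemma}[Untwisting]
  \label{lem:untwist}
  For every model $P$ and every $a \in G$, some $a' \in a\Lambda_P$ satisfies $e^{|a'|} \lesssim \ell_p(aP)$.
\end{lemma}

\subsection*{List of notation}
\begin{itemize}
\item[-] $X \lesssim Y$: We have $X \leq CY$, where $C$ depends only on the surface, the models, $p$, $\mu$ and $o$. The same convention applies to $O(\cdot)$, with any further dependence shown by a subscript.
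\item[-] $X \asymp Y$: Both $X \lesssim Y$ and $Y \lesssim X$ hold.
\item[-] $(x|y)_z$: The Gromov product $\frac12 \left( \dC(x,z) + \dC(y,z) - \dC(x,y) \right)$ in $\cC$.
\item[-] $E_k$: The set of $\gamma \in G$ with $\phi(\gamma) = k$.
\end{itemize}

\section{Submultiplicativity of the Weighted Lattice Point Count}
\label{sec:submult}

In this section, we study the weighted counting function
\begin{align*}
  Z(R) \coloneqq \sum_{|\gamma| \leq R} e^{-\phi(\gamma)}.
\end{align*}
It is defined with the Teichm\"uller metric, so it does not involve $\vep$.

\begin{theorem}[Submultiplicativity]
  \label{thm:submult}
  There is a constant $C \geq 1$ such that for all $R, R' \geq 0$,
  \begin{align*}
    Z(R + R') \leq C \, Z(R + C) \, Z(R' + C).
  \end{align*}
\end{theorem}

We first rewrite the twist inequality.
For a model $P$, a curve $\alpha \in P^+$ and $a \in G$, set $w_\alpha(a) \coloneqq i(\mu, a\tilde\alpha)$.
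This does not depend on the lift $\tilde\alpha$, because $\mu$ is $\iota$-invariant.
Since $\mu$ fills and contains $\tilde\alpha$, Lemma \ref{lem:lengths} gives $1 \leq w_\alpha(a) \lesssim e^{|a|}$.
It also gives $i(a^{-1}\mu, b^{-1}\mu) \lesssim e^{|a| + |b|}$.
Summing (F3) over $\beta \in a^{-1}\mu$ and $\beta' \in b^{-1}\mu$, we get for all $a, b \in G$ and $T^n \in \Lambda_P$
\begin{align}
  \label{eq:twist}
  i(\mu, aT^nb^{-1}\mu) = 2 \sum_{\alpha \in P^+} |n_\alpha| \, w_\alpha(a) \, w_\alpha(b) + O\big(e^{|a| + |b|}\big).
\end{align}
Every two-sided curve $\alpha$ has a translate in some model, so the case $a = b = 1$ shows that
\begin{align}
  \label{eq:one-twist}
  |T_\alpha^j| = \log(1 + |j|) + O_\alpha(1) \qquad (j \in \ZZ).
\end{align}
Note also that $\phi$ is bounded on $\Lambda_P$, because $\Lambda_P$ fixes a curve of $\mu$.

\begin{proof}[Proof of Theorem \ref{thm:submult}]
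  For each model $P$, choose in every coset $a\Lambda_P$ one element minimizing $|\cdot|$, and call it \emph{$P$-reduced}.

  \emph{Step 1: Cutting.}
  We claim that every $\gamma$ with $|\gamma| \leq R + R'$ can be written as $\gamma = aT^nb^{-1}$, where $P$ is a model, $T^n \in \Lambda_P$, the elements $a$ and $b$ are $P$-reduced, and
  \begin{align}
    \label{eq:cut}
    |a| \leq R + O(1), \qquad |b| \leq R' + O(1), \qquad \phi(a) + \phi(b) \leq \phi(\gamma) + O(1).
  \end{align}
  Pick $x$ on the Teichm\"uller geodesic $[p, \gamma p]$ with $d(p, x) \leq R$ and $d(x, \gamma p) \leq R'$.
  Write the pants decomposition that (F1) provides at $x$ as $a_0P$, with $P$ a model and $a_0 \in G$.
  Let $a$ and $b$ be the $P$-reduced elements of $a_0\Lambda_P$ and $\gamma^{-1}a_0\Lambda_P$.
  Then $\gamma b \in a\Lambda_P$, so $\gamma = aT^nb^{-1}$ for some $n$.

  Lemma \ref{lem:lengths}, applied at $x$ and at $\gamma^{-1}x$, gives $\ell_p(a_0P) \lesssim e^R$ and $\ell_p(\gamma^{-1}a_0P) \lesssim e^{R'}$.
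  The first two inequalities in \eqref{eq:cut} now follow from Lemma \ref{lem:untwist}.
  For the third, let $\beta$ be a lifted curve of $a_0P = aP = \gamma bP$.
  It lies in both $a\mu$ and $\gamma b\mu$, so it is at bounded distance from $ao$ and $\gamma bo$ in $\cC$.
  The curves $o$, $\beta$ and $\gamma o$ have bounded length at $p$, $x$ and $\gamma p$ respectively.
  By (F5),
  \begin{align*}
    \phi(a) + \phi(b) = \dC(o, \beta) + \dC(\beta, \gamma o) + O(1) \leq \phi(\gamma) + O(1).
  \end{align*}

  \emph{Step 2: Counting the twists in the middle.}
  Fix a triple $(P, a, b)$ that occurs in Step 1, and for $\alpha \in P^+$ put
  \begin{align*}
    u_\alpha \coloneqq \frac{e^R}{w_\alpha(a)}, \qquad v_\alpha \coloneqq \frac{e^{R'}}{w_\alpha(b)}.
  \end{align*}
  If $|aT^nb^{-1}| \leq R + R'$, then the left hand side and the error term of \eqref{eq:twist} are both $O(e^{R+R'})$.
  Hence $|n_\alpha| \lesssim u_\alpha v_\alpha$ for every $\alpha$.
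  The number of $\gamma$ that give rise to $(P, a, b)$ is therefore
  \begin{align}
    \label{eq:middle}
    O\Big( \prod_{\alpha \in P^+} \lceil u_\alpha \rceil \cdot \prod_{\alpha \in P^+} \lceil v_\alpha \rceil \Big).
  \end{align}

  \emph{Step 3: Counting the twists on the two sides.}
  The two products in \eqref{eq:middle} are the cardinalities of the sets
  \begin{align*}
    U_{P,a} \coloneqq \{ aT^m \mid 0 \leq m_\alpha < u_\alpha \}, \qquad
    V_{P,b} \coloneqq \{ bT^m \mid 0 \leq m_\alpha < v_\alpha \}.
  \end{align*}
  By \eqref{eq:twist} with $b$ replaced by $1$, every $a' \in U_{P,a}$ has $i(\mu, a'\mu) \lesssim e^R$, and so $|a'| \leq R + C$ for a uniform $C$.
  We also have $\phi(a') = \phi(a) + O(1)$.
  For fixed $P$, the sets $U_{P,a}$ are disjoint, since they lie in different cosets of $\Lambda_P$.
  The same reasoning applies to the sets $V_{P,b}$.
  Summing over the elements $a$ and $b$ that occur with $P$ in Step 1, we get
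  \begin{align*}
    \sum_a \# U_{P,a} \, e^{-\phi(a)} \lesssim Z(R + C), \qquad
    \sum_b \# V_{P,b} \, e^{-\phi(b)} \lesssim Z(R' + C).
  \end{align*}
  There are finitely many models, so \eqref{eq:cut} and \eqref{eq:middle} give
  \[
    Z(R + R') \lesssim \sum_P \sum_{a, b} \# U_{P,a} \, \# V_{P,b} \, e^{-\phi(a) - \phi(b)} \lesssim Z(R + C) \, Z(R' + C). \qedhere
  \]
\end{proof}

\begin{corollary}[Divergence]
  \label{cor:divergence}
  The limit $\omega \coloneqq \lim_{R \to \infty} \frac1R \log Z(R)$ exists and lies in $[1, \infty)$, and
  \begin{align*}
    \sup_{k} \sum_{a \in E_k} e^{-\omega |a|} = \infty.
  \end{align*}
\end{corollary}

\begin{proof}
  By Theorem \ref{thm:submult}, the non-decreasing function $W(R) = CZ(R + 2C)$ satisfies $W(R + R') \leq W(R)W(R')$.
  Fekete's lemma shows that $\omega$ exists and is finite, and that $W(R) \geq e^{\omega R}$ for all $R > 0$.
  We have $\omega \geq 1$ by \eqref{eq:one-twist}, since $\phi$ is bounded on the powers of a Dehn twist.
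  Therefore
  \begin{align*}
    \sum_{k \geq 0} e^{-k} \sum_{a \in E_k} e^{-\omega |a|} = \omega \int_0^\infty e^{-\omega R} Z(R) \, dR = \infty,
  \end{align*}
  and the inner sums on the left cannot have a finite upper bound.
\end{proof}

\section{Entropy Gap}
\label{sec:gap}

We now show that the lattice point entropy of $\systole$ exceeds $\omega$ by an amount that does not depend on $\vep$.

\begin{theorem}[Entropy gap]
  \label{thm:gap}
  If $g \geq 4$, there is $\omega' > \omega$ such that $h_\vep \geq \omega'$ for all sufficiently small $\vep$.
\end{theorem}

We need two lemmas.
The first holds for all $g \geq 3$, and turns a large Poincar\'e sum into a lower bound for $h_\vep$.

\begin{lemma}[Growth from concatenation]
  \label{lem:growth}
  Let $E, F, H \subset G$, with $F$ finite and $1 \in H$.
  Let $\Phi \colon E \times H \to H$ be an at most $K$-to-one map with $\Phi(a, b) \in aFb$.
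  Put $c = 1 + \max_{f \in F} |f|$, and suppose that $t > 0$ satisfies
  \begin{align*}
    \sum_{a \in E} e^{-t(|a| + c)} > K.
  \end{align*}
  Then there is $t' > t$ such that $h_\vep \geq t'$ for all sufficiently small $\vep$.
\end{lemma}

\begin{proof}
  The inequality remains true when we replace $E$ by a large finite subset $E'$, and $t$ by a slightly larger number $t'$.
  For small $\vep$, the finitely many geodesics $[p, ap]$ with $a \in E' \cup F$ lie in $\thick$.
  Hence $|\Phi(a, b)|_\vep \leq |a| + c + |b|_\vep$ for $a \in E'$.
  The function $n(R) = \#\{ b \in H \mid |b|_\vep \leq R \}$ therefore satisfies
  \begin{align*}
    K \, n(R) \geq \sum_{a \in E'} n(R - |a| - c).
  \end{align*}
  Let $R_0 = c + \max_{a \in E'} |a|$.
  The bound $n(R) \geq e^{t'(R - R_0)}$ holds on $[0, R_0]$ because $1 \in H$.
  If it holds on $[0, R_1]$ with $R_1 \geq R_0$, the displayed inequality and the choice of $t'$ extend it to $[0, R_1 + 1]$.
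  It thus holds for all $R \geq 0$, and $h_\vep \geq t'$.
\end{proof}

The second lemma provides such a map for every sphere $E_k$, with constants independent of $k$.

\begin{lemma}[Extension lemma]
  \label{lem:extension}
  If $g \geq 4$, there are a finite set $F \subset G$ and a constant $K$ such that for every $k$, there is an at most $K$-to-one map $\Phi \colon E_k \times G \to G$ with $\Phi(a, b) \in aFb$.
\end{lemma}

\begin{proof}
  A group that acts acylindrically on a hyperbolic space with unbounded orbits is either virtually cyclic, or contains infinitely many loxodromic elements with pairwise disjoint sets of fixed points at infinity \cite[Theorem 1.1]{osin}.
  For $g \geq 4$, the group $G$ contains both a pseudo-Anosov element \cite{penner, ls} and a Dehn twist, so its action on $\cC$ is of the second kind.
  Let $\psi_1, \psi_2, \psi_3 \in G$ be three such loxodromics.

  Choose $\delta$ so that $(x|z)_w \geq \min\{ (x|y)_w, (y|z)_w \} - \delta$ for all vertices of $\cC$.
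  Choose $D$ so that $(\psi_i^n o \,|\, \psi_j^n o)_o \leq D - \delta$ for all $n \in \ZZ$ and $i \neq j$.
  Let $r'$ and $K_0$ be given by (F4) for $r = 4D + 4\delta$.
  We take $F = \{ \psi_1^n, \psi_2^n, \psi_3^n \}$, with $n$ so large that $\phi(f) > \max\{ r', 2D + \delta \}$ for all $f \in F$.

  Given $a$ and $b$, each of the two inequalities
  \begin{align}
    \label{eq:aligned}
    (a^{-1}o \,|\, fo)_o \leq D, \qquad (f^{-1}o \,|\, bo)_o \leq D
  \end{align}
  fails for at most one $f \in F$, by the choice of $D$.
  We pick an $f$ satisfying both, and set $\Phi(a, b) = afb$.

  Write $x = ao$, $y = afo$ and $z = afbo$, so that \eqref{eq:aligned} reads $(o|y)_x \leq D$ and $(x|z)_y \leq D$.
  Then $(y|z)_x = \phi(f) - (x|z)_y > D + \delta$, and hyperbolicity forces $(o|z)_x \leq D + \delta$.
  By symmetry, $(o|z)_y \leq D + \delta$.
  Any vertex $v$ with $(o|z)_v \leq D + \delta$ has $(v|z)_o \geq \dC(o, v) - D - \delta$.
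  Hyperbolicity at $o$ then shows that two such vertices $v$ and $v'$ satisfy
  \begin{align}
    \label{eq:close}
    \dC(v, v') \leq \left| \dC(o, v) - \dC(o, v') \right| + 2D + 4\delta.
  \end{align}

  Suppose now that $(a', b') \in E_k \times G$ has the same image as $(a, b)$, and the same $f$.
  We have $\phi(a) = \phi(a') = k$, and by \eqref{eq:aligned}, both $\phi(af)$ and $\phi(a'f)$ lie in $[k + \phi(f) - 2D, \, k + \phi(f)]$.
  Thus \eqref{eq:close} gives $\dC(ao, a'o) \leq r$ and $\dC(afo, a'fo) \leq r$.
  In other words, $a^{-1}a'$ moves both $o$ and $fo$ by at most $r$.
  This leaves at most $K_0$ choices for $a'$, and $a'$ determines $b'$.
  We may take $K = 3K_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
  Take $F$ and $K$ from Lemma \ref{lem:extension}, and let $c = 1 + \max_{f \in F} |f|$.
  By Corollary \ref{cor:divergence}, there is a $k$ with $\sum_{a \in E_k} e^{-\omega |a|} > Ke^{\omega c}$.
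  Apply Lemma \ref{lem:growth} with $E = E_k$, $H = G$ and $t = \omega$.
\end{proof}

\section{Geodesics in the Thin Part}
\label{sec:thin}

It remains to bound the number of concave elements.

\subsection{Genus at Least Four}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:full} for $g \geq 4$]
  Let $X$ be either $(\systole, d_\vep)$ or $(\teich, d)$, let $Y = \thick$, and fix $s > 0$.
  Put $L_\vep = \frac12 \log \frac{1}{2\vep}$.

  Suppose $\gamma$ is $s$-concave and moves $p$ by at most $R$ in $X$.
  Then $|\gamma| \leq R$, and the segment in Definition \ref{defn:scc} has length at most $R + 2s$.
  Subdivide it at points $x_0, \ldots, x_m$, including its endpoints, with $d(x_j, x_{j+1}) \leq L_\vep$ and $m \leq 1 + (R + 2s)/L_\vep$.
  Since $x_j \notin \thick$, some curve $\beta_j$ on $S$ has length less than $2\vep$ at $x_j$.
  By (F2), both $\beta_j$ and $\beta_{j+1}$ have length at most $1$ at $x_{j+1}$, so $\dC(\beta_j, \beta_{j+1}) \leq 1$.
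  Also by (F2), the curves $\beta_0$ and $\gamma^{-1}\beta_m$ belong to the finite set of curves of length at most $e^{2s}$ at $p$.
  Hence $\phi(\gamma) \leq R/L_\vep + O_{s,\vep}(1)$.

  This bounds from below the weight of $\gamma$ in $Z(R)$, and gives $M_s(R) = O_{s,\vep}\big(e^{R/L_\vep} Z(R)\big)$.
  Take $\vep$ small enough that Theorem \ref{thm:gap} applies and $1/L_\vep < \omega' - \omega$.
  Then
  \begin{align*}
    \limsup_{R \to \infty} \frac{\log M_s(R)}{R} \leq \omega + \frac{1}{L_\vep} < \omega' \leq h_\vep.
  \end{align*}
  This is \eqref{eq:scc} for $X = \systole$.
  It also implies \eqref{eq:scc} for $X = \teich$, where the right hand side is at least $h_\vep$ because $d \leq d_\vep$.
\end{proof}

\subsection{Genus Three}

The surface $\no_3$ has no pseudo-Anosov elements, but its curves and mapping classes are known explicitly (see \cite{scharlemann, egps}).
It contains a unique one-sided curve whose complement is a one-holed torus.
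Every two-sided curve lies in this torus, and the action on the homology of the torus identifies $G$ with $\mathrm{GL}_2(\ZZ)$.
In particular, distinct two-sided curves intersect, and $\langle T_\alpha \rangle$ has finite index in the stabilizer of a two-sided curve $\alpha$.

\begin{proof}[Proof of Theorem \ref{thm:main} for $g = 3$]
  Let $\gamma$ be $s$-concave.
  The segment in Definition \ref{defn:scc} lies in $\systole \setminus \thick$, so at each of its points some two-sided curve is shorter than $\vep$.
  This curve is unique by (F2), so by connectedness it is the same curve $\alpha$ along the whole segment.
  Both $\alpha$ and $\gamma^{-1}\alpha$ then have length at most $e^{2s}$ at $p$, which leaves finitely many possibilities for this pair of curves.
  The $s$-concave elements therefore lie in finitely many cosets $\langle T_\alpha \rangle \gamma_0$, and \eqref{eq:one-twist} gives $M_s(R) = O_s(e^R)$.

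  It now suffices to show that $h_\vep > 1$.
  The Dehn twists
  $A = \left(\begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix}\right)$ and
  $A' = \left(\begin{smallmatrix} 1 & 0 \\ 1 & 1 \end{smallmatrix}\right)$
  freely generate a monoid $H$.
  With $E = \{ A^j \mid j \geq 0 \}$, the map $E \times H \to H$ given by $(a, b) \mapsto aA'b$ is injective.
  By \eqref{eq:one-twist}, the sum $\sum_{a \in E} e^{-|a|}$ diverges.
  Lemma \ref{lem:growth} with $t = 1$ gives $h_\vep > 1$ for all small $\vep$.
\end{proof}

\appendix

\section{Length Estimates}
\label{sec:appendix}

Here we prove the two lemmas stated in Section \ref{sec:standard}.
Neither is new; for the comparison between distance and intersection number, see Choi and Rafi \cite{cr}.

\begin{proof}[Proof of Lemma \ref{lem:lengths}]
  Let $\lambda_x(\beta)$ be the square root of the extremal length of a curve $\beta$ on $S$ at $x$, extended additively to finite sets of curves.
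  We use Kerckhoff's formula \cite{kerckhoff} and the inequalities of Minsky \cite{minsky} and Maskit \cite{maskit}:
  \begin{align*}
    e^{d(x,y)} = \sup_\beta \frac{\lambda_y(\beta)}{\lambda_x(\beta)}, \qquad
    i(\beta, \beta') \leq \lambda_x(\beta) \lambda_x(\beta'), \qquad
    \lambda_x(\beta)^2 \leq \tfrac12 \ell_x(\beta) e^{\ell_x(\beta)/2}.
  \end{align*}
  As functions of a curve, $\lambda_p$, $\ell_p$ and $i(\mu, \cdot)$ extend to continuous, homogeneous, positive functions on non-zero measured laminations.
  The space of projective laminations is compact, so $\lambda_p \asymp \ell_p \asymp i(\mu, \cdot)$.

  If $\ell_x(\beta) \leq B$, then $\ell_p(\beta) \asymp \lambda_p(\beta) \leq e^{d(p,x)} \lambda_x(\beta) \lesssim e^{d(p,x)}$, which is the second assertion.
  Similarly, $\ell_p(\gamma\mu) \asymp i(\mu, \gamma\mu) \asymp \lambda_p(\gamma\mu) \leq e^{|\gamma|} \lambda_p(\mu)$.
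  Conversely, every curve $\beta$ satisfies
  \begin{align*}
    \lambda_{\gamma p}(\beta) = \lambda_p(\gamma^{-1}\beta) \asymp i(\gamma\mu, \beta) \leq \lambda_p(\gamma\mu) \lambda_p(\beta),
  \end{align*}
  so $e^{|\gamma|} \lesssim \lambda_p(\gamma\mu)$ by Kerckhoff's formula.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:untwist}]
  Put $y = a^{-1}p$ and $L = \ell_y(P) = \ell_p(aP)$.
  We use Fenchel-Nielsen coordinates for $P$, which consist of a length for every curve and a twist for every two-sided curve.
  We measure twists in full turns.
  Replacing $a$ by $aT^n$ fixes $L$ and shifts the twists of $y$ by arbitrary integers, so we may assume that they all lie in $[0, 1)$.
  By Lemma \ref{lem:lengths}, $e^{|a|} \asymp \ell_y(\mu)$, and it suffices to show that $\ell_y(\mu) \lesssim L$.

  Consider a pair of pants of $P$ on $y$, with boundary lengths $2l_1, 2l_2, 2l_3$.
  These are at most $L$.
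  They are also at least the systole of $p$, since $y$ and $p$ are isometric as unmarked surfaces.
  The length $\sigma$ of the seam joining the first two boundary components satisfies
  \begin{align*}
    \cosh \sigma = \frac{\cosh l_3 + \cosh l_1 \cosh l_2}{\sinh l_1 \sinh l_2} \lesssim e^{L}.
  \end{align*}
  As $L \gtrsim 1$, every seam and every pants curve has length $O(L)$.

  When all the twists are zero, the seams and pants curves form a cell decomposition into hexagons, whose isotopy class does not depend on the lengths.
  Lift it to $S$, and represent each curve of $\mu$ once and for all by an edge path, assigning a side to each edge that runs along a pants curve.
  The surface $y$ is obtained from one with zero twists by regluing along the two-sided curves with less than a full turn.
  So each curve of $\mu$ is represented on $y$ by the same edges, together with one arc of a pants curve, going less than once around it, wherever the path changes sides.
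  This is a bounded number of arcs of length $O(L)$, so $\ell_y(\mu) \lesssim L$.
\end{proof}

\end{document}
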